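\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[itemize]{leftmargin=*, itemsep={2pt}}
\setlist[enumerate]{leftmargin=*, itemsep={2pt}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\hpd}{{\natural}}
\newcommand{\vV}{V^{\vee}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tg}{\tilde{g}}
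\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{A direct proof of homological projective duality for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Perry found the homological projective duals of smooth quadric hypersurfaces,
and of the double covers branched along them, over any algebraically closed field of characteristic
different from~$2$. We give a short proof of their theorem, with one construction for all cases.
It rests on the Clifford relation and on computing the image of a single object, the structure sheaf,
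under an explicit Fourier--Mukai functor.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

Kuznetsov's homological projective duality (HPD) \cite{K07} attaches to a variety $X \to \bP(V)$
with a Lefschetz structure a category over the dual space $\bP(\vV)$, which controls the derived categories
of the linear sections of~$X$. When this category is the derived category of a variety $X^\hpd \to \bP(\vV)$,
one calls $X^\hpd$ the HP dual of $X$; the precise definition is in \S\ref{subsection-HPD}.

The HP duals of smooth quadrics were announced in \cite{K14} and established by Kuznetsov and Perry in \cite{KP}.
Their result underlies the work \cite{KP-cones} on singular quadrics and Gushel--Mukai varieties.
Our purpose is to prove it by elementary means.
Throughout, the ground field~$\bk$ is algebraically closed and $\operatorname{char} \bk \neq 2$.

\begin{theorem}[{\cite[Theorem~1.1]{KP}}]
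\label{main-theorem}
Let $B \subset \bP(V)$ be a smooth quadric hypersurface, with classical projective dual $B^\vee \subset \bP(\vV)$.
Let $f \colon Q \to \bP(V)$ be either the inclusion of $B$ or the double cover branched along~$B$,
and assume that $Q$ is irreducible, i.e.\ that $\dim Q \geq 1$.
Give $Q$ the Lefschetz center $\langle \cS, \cO_Q \rangle$, where $\cS$ is a spinor bundle.
Then the HP dual $Q^\hpd \to \bP(\vV)$ is
\begin{enumerate}
\item the inclusion of $B^\vee$, if $\dim Q$ is even;
\item the double cover branched along $B^\vee$, if $\dim Q$ is odd.
\end{enumerate}
Its Lefschetz center is $\langle \cS^\hpd, \cO_{Q^\hpd} \rangle$ for a spinor bundle $\cS^\hpd$ on $Q^\hpd$.
\end{theorem}

The two kinds of map $f$ and the two parities make up the four cases listed in \cite{KP}.
The proof given there begins with an even-dimensional hypersurface.
It applies the decomposition theorem for quadric fibrations \cite{K08} to the universal hyperplane section,
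turns the resulting sheaf of Clifford algebras into an equivariant Azumaya algebra on a double cover,
splits that algebra, and decomposes the derived category of a root stack \cite{KP-covers}.
The Fourier--Mukai kernel is then traced through these steps.
The other three cases are deduced from two general theorems: HPD is an involution \cite{K07, Perry},
and it exchanges linear projections with linear sections \cite{CT}.
We know of no other complete proof. For a treatment of quadric hypersurfaces by gauged linear sigma models, see~\cite[\S5.3]{CGR}.

Our proof uses none of these results. We place $Q$ and its expected dual $Q'$ in one quadratic space,
so that their spinor bundles $\cS$ and $\cS'$ are subbundles of trivial bundles with the same fiber.
The kernel is the quotient of this trivial bundle on $Q \times Q'$ by $\cS + \cS'$.
The associated functor $\Phi$ visibly takes values in the HPD category.
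The main point is that $\Phi(\cO_{Q'})$ is the pullback of a twisted spinor bundle from $Q$,
up to a term left orthogonal to the HPD category (Lemma~\ref{lemma-key}).
Full faithfulness then follows from the K\"unneth formula,
and essential surjectivity from the fact that no hyperplane contains $f(Q)$.

The kernel itself is due to Kuznetsov and Perry, who obtain its resolution~\eqref{eq:res-2} as an output of their
proof \cite[\S3.7 and Remark~3.2]{KP}. What we add is the direct verification that it works.
Testing a functor on the powers of an ample line bundle is a standard device, as is the use of families
of spinor sheaves as kernels; for a recent instance of the latter see \cite{CO}.
Everything in~\S\ref{section-prelim} is known. We reprove the facts about spinor bundles that the argument needs,
and quote Kapranov's theorem only to see that the centers in Theorem~\ref{main-theorem} are Lefschetz centers.

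Section~\ref{section-prelim} contains this background, and \S\ref{section-proof} contains the proof.
We write $\bP(V)$ for the space of lines in $V$, $\Db(X)$ for the bounded derived category of coherent sheaves,
and $\Hom^\bullet(-,-)$ for $\bigoplus_j \Hom(-,-[j])$. Functors between derived categories are derived.

\section{HPD and spinor bundles on quadrics}
\label{section-prelim}

We first recall what has to be checked to identify an HP dual,
and then describe spinor bundles in the form in which we use them.

\subsection{Lefschetz varieties and their HP duals}
\label{subsection-HPD}

Our definitions are those of \cite{Perry} and \cite[\S2.1]{KP}.
Let $X$ be a smooth projective variety with a morphism to $\bP(V)$.
A \emph{Lefschetz center} is the first term of a chain
$\cA_0 \supset \cA_1 \supset \dots \supset \cA_{m-1} \neq 0$ of admissible subcategories
for which there is a semiorthogonal decomposition
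\begin{equation*}
\Db(X) = \langle \cA_0, \cA_1(1), \dots, \cA_{m-1}(m-1) \rangle .
\end{equation*}
With a choice of center, $X$ is called a \emph{Lefschetz variety}; it is \emph{moderate} if $m < \dim V$.

Let $\delta \colon \bH(X) \hookrightarrow X \times \bP(\vV)$ be the universal hyperplane section
and $\pi \colon \bH(X) \to X$ the projection.
Since $\pi$ is a projective bundle, $\bH(X)$ is smooth, projective and integral.
The \emph{HPD category} is
\begin{equation*}
\Db(X)^\hpd = \{\, \cF \in \Db(\bH(X)) \mid \delta_*\cF \in \cA_0 \boxtimes \Db(\bP(\vV)) \,\},
\end{equation*}
where $\cA_0 \boxtimes \Db(\bP(\vV))$ is the triangulated subcategory generated by the objects $A \boxtimes M$
with $A \in \cA_0$ and $M \in \Db(\bP(\vV))$.
We write $H'$ for the hyperplane class of $\bP(\vV)$ and its pullbacks.
The HPD category is triangulated and stable under twisting by $\cO(\pm H')$.

\begin{definition}
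\label{definition-hpd}
A Lefschetz variety $Y \to \bP(\vV)$ with center $\cB_0$ is \emph{HP dual} to a moderate Lefschetz variety $X$ if
some object $\cE \in \Db(\bH(X) \times_{\bP(\vV)} Y)$ defines a Fourier--Mukai functor
$\Phi \colon \Db(Y) \to \Db(\bH(X))$, with left adjoint $\Phi^*$, such that
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item \label{hpd-equivalence} $\Phi$ is an equivalence onto $\Db(X)^\hpd$, and
\item \label{hpd-center} $\Phi^*(\pi^*(\cA_0))$ generates $\cB_0$.
\end{enumerate}
\end{definition}

Given~(\ref{hpd-equivalence}), condition~(\ref{hpd-center}) says that $\Phi$ carries $\cB_0$ to the canonical
Lefschetz center of $\Db(X)^\hpd$. Indeed, that center is by definition the image of $\pi^*(\cA_0)$ under the left adjoint
$\Phi\Phi^*$ of the inclusion $\Db(X)^\hpd \subset \Db(\bH(X))$.

\subsection{Spinor bundles and the Lefschetz center of a quadric}
\label{subsection-spinor}

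We use the Clifford module description of spinor bundles; see \cite{BEH, Kapranov, Addington}.
Let $W$ be a vector space of even dimension at least $4$ with a nondegenerate quadratic form $q$,
and put $b(w,w') = q(w+w') - q(w) - q(w')$.
The Clifford algebra of $W$ is $\End(\sS)$, where $\sS = \sS_+ \oplus \sS_-$ is the spinor module.
Thus vectors of $W$ act on $\sS$ by odd operators, which generate $\End(\sS)$ and satisfy
\begin{equation}
\label{eq:clifford}
w^2 = q(w), \qquad ww' + w'w = b(w,w').
\end{equation}
The graded module $\sS$ is unique up to isomorphism and exchange of the labels $+$ and $-$.

Let $U \subset W$ be a nondegenerate subspace of codimension $0$ or $1$, let $Q = \{q = 0\} \subset \bP(U)$,
and put $n = \dim Q$. Every smooth quadric of positive dimension arises in this way,
and $n$ is even exactly when $U = W$.
The tautological section $x$ of $U \otimes \cO(1)$ gives a complex
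\begin{equation*}
\cdots \xrightarrow{\ x\ } \sS_\mp \otimes \cO_Q(-1) \xrightarrow{\ x\ } \sS_\pm \otimes \cO_Q
\xrightarrow{\ x\ } \sS_\mp \otimes \cO_Q(1) \xrightarrow{\ x\ } \cdots .
\end{equation*}
It is locally contractible: for $w \in U$, the operator $w/b(x,w)$ is a contracting homotopy where $b(x,w) \neq 0$.
So the image $\cS_\pm$ and the cokernel $\cT_\pm$ of the map into $\sS_\pm \otimes \cO_Q$ are vector bundles, and
\begin{equation}
\label{eq:tautological}
0 \to \cS_\pm \to \sS_\pm \otimes \cO_Q \to \cT_\pm \to 0, \qquad \cT_\pm \cong \cS_\mp(1).
\end{equation}
The $\cS_\pm$ are the \emph{spinor bundles}, normalized as in \cite{Ottaviani, KP}.
If $n$ is odd, a nonzero vector of $U^\perp$ is invertible and anticommutes with $x$, so $\cS_+ \cong \cS_-$.

\begin{lemma}
\label{lemma-spinor}
The following statements hold, also with the signs exchanged.
\begin{enumerate}
\item \label{spinor-1} $\rH^\bullet(Q, \cS_+) = 0$, and $\cT_+^\vee$ is a spinor bundle.
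\item \label{spinor-2} $(\cO_Q, \cT_+)$ is an exceptional pair, and $\langle \cO_Q, \cT_+ \rangle = \langle \cS_+, \cO_Q \rangle$.
\item \label{spinor-3} If $n$ is even, then $\Hom^\bullet(\cT_-, \cO_Q) = \Hom^\bullet(\cT_-, \cT_+) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are classical; compare \cite[\S\S3--4]{Addington} and \cite[\S1]{Langer}.
Since $x^2 = q(x)$, on $\bP(U) = \bP^{n+1}$ we have resolutions
\begin{equation}
\label{eq:linear-resolution}
0 \to \sS_\mp \otimes \cO(-1) \xrightarrow{\ x\ } \sS_\pm \otimes \cO \to \cT_\pm \to 0 .
\end{equation}
Hence $\rH^\bullet(Q, \cT_\pm(-i)) = 0$ for $1 \leq i \leq n$, and in particular $\rH^\bullet(Q,\cS_\pm) = 0$.
The bundle $\cT_\pm^\vee$ is the kernel of the transpose of $x$ on $\sS_\pm^\vee \otimes \cO_Q$.
It is a spinor bundle, because the transposed operators make $\sS^\vee$ a spinor module.
This proves~\eqref{spinor-1} and gives $\Hom^\bullet(\cT_\pm, \cO_Q) = 0$.
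As $\cO_Q$ is exceptional, by~\eqref{eq:tautological} it only remains to compute $\Hom^\bullet(\cT_\pm, \cT_+)$.

Apply $\Hom^\bullet(-,\cT_+)$ to the sequences $0 \to \cT_\mp(i-1) \to \sS_\pm \otimes \cO_Q(i) \to \cT_\pm(i) \to 0$
for $1 \leq i \leq n$. The middle terms contribute nothing, so $\Ext^j(\cT_\pm, \cT_+)$ is isomorphic to
$\Ext^{j+n}(\cT_+(n), \cT_+)$ or $\Ext^{j+n}(\cT_-(n), \cT_+)$, and vanishes for $j > 0$.

A morphism $\cT_\pm \to \cT_+$ lifts to the resolutions~\eqref{eq:linear-resolution}, giving
$\alpha \colon \sS_\pm \to \sS_+$ and $\beta \colon \sS_\mp \to \sS_-$ with $\alpha x = x \beta$ on $\bP(U)$.
Multiplying by $x$ on the left and right gives $x \alpha = \beta x$, so $\varphi = \alpha \oplus \beta \in \End(\sS)$ commutes with~$U$.
If $U = W$, then $\varphi$ is a scalar, and is zero if it is odd. This settles the case of even $n$.
If $U = e^\perp$, we need only consider even $\varphi$. The product of $e$ with an orthogonal basis of $U$
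anticommutes with $W$, so is a multiple of the grading operator and commutes with $\varphi$.
Hence $\varphi$ commutes with $e$ and is again a scalar.
\end{proof}

Kapranov's theorem \cite[\S4]{Kapranov} (see \cite[\S2]{ABB} for arbitrary characteristic) states that
the bundles $\cO_Q, \dots, \cO_Q(n-1)$, preceded by $\cS_+$ for odd $n$ and by $\cS_+, \cS_-$ for even $n$,
form a full exceptional collection. Since $\langle \cS_-, \cO_Q \rangle = \langle \cO_Q, \cS_+(1) \rangle$, the subcategory
\begin{equation}
\label{eq:center}
\cQ_0 = \langle \cS_+, \cO_Q \rangle = \langle \cO_Q, \cT_+ \rangle
\end{equation}
is a Lefschetz center with respect to $\cO_Q(1)$, with $m = n$.
Its chain has $\cQ_1 = \cQ_0$ if $n$ is even, and all its remaining terms are $\langle \cO_Q \rangle$.
This is the Lefschetz structure in Theorem~\ref{main-theorem}. It is moderate, because there $\dim V \geq n+1$.

\begin{remark}
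For even $n$ either spinor bundle can be labeled $\cS_+$. A reflection exchanges the two resulting centers,
and for this reason they are not distinguished in \cite{KP}.
Our proof applies to either choice on $Q$ and specifies the corresponding choice on $Q^\hpd$.
\end{remark}

\section{Proof of Theorem~\ref{main-theorem}}
\label{section-proof}

The argument has five steps, and only the fourth splits into cases.
\begin{itemize}
\item In \S\ref{step-model} we realize $Q$ and its expected dual $Q'$ in one quadratic space.
\item In \S\ref{step-kernel} we define a functor $\Phi \colon \Db(Q') \to \Db(Q)^\hpd$.
\item In \S\ref{step-center} we compute $\Phi^* \pi^*$ on $\cQ_0$, which gives Definition~\ref{definition-hpd}(\ref{hpd-center}).
\item In \S\ref{step-key} we compute $\Phi(\cO_{Q'})$.
\item In \S\ref{step-equivalence} we combine the two computations to get Definition~\ref{definition-hpd}(\ref{hpd-equivalence}).
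\end{itemize}

\subsection{A common model for the two quadrics}
\label{step-model}

Let $q$ be a quadratic form on $V$ defining~$B$. Extend it to a nondegenerate form on an orthogonal sum
\begin{equation*}
W = V \oplus K \oplus K',
\end{equation*}
where $\dim K$ is $0$ if $f$ is an inclusion and $1$ if it is a double cover,
and $\dim K'$ is $0$ if $\dim Q$ is even and $1$ if it is odd.
Then $Q = \{q = 0\} \subset \bP(V \oplus K)$ and $f$ is the projection to $\bP(V)$.
The number $\dim W = \dim Q + 2 + \dim K'$ is even and at least~$4$.

Identify $\vV$ with $V$ by means of $b$. The tangent hyperplane to $B$ at $[v]$ is $b(v,-) = 0$, so this identifies $B^\vee$ with $B$.
Hence the dual asserted in the theorem is
\begin{equation*}
Q' = \{q = 0\} \subset \bP(V \oplus K'), \qquad \text{with the projection } g \colon Q' \to \bP(V) = \bP(\vV).
\end{equation*}
By \S\ref{subsection-spinor}, the spinor module $\sS$ of $W$ gives bundles $\cS_\pm, \cT_\pm$ on $Q$ and $\cS'_\pm, \cT'_\pm$ on~$Q'$.
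We choose the labels so that the given spinor bundle $\cS$ is $\cS_+$.

Let $x$, $y$ and $v$ be the tautological vectors on $Q$, $Q'$ and $\bP(\vV)$, all viewed in $W$.
The $V$-component of $y$ is the pullback of $v$, and $\bH(Q)$ has equation $b(x,v) = 0$.
As $x \perp K'$, the fiber product $\bH(Q,Q') = \bH(Q) \times_{\bP(\vV)} Q'$ is cut out in $Q \times Q'$ by $b(x,y) = b(x,v)$.
We name the maps as in the cartesian squares
\begin{equation*}
\xymatrix@C=3em{
\bH(Q,Q') \ar[r]^-{\eps} \ar[d]_{\tg} & Q \times Q' \ar[d]^{\id \times g} \ar[r]^-{\pr_2} & Q' \ar[d]^{g} \\
\bH(Q) \ar[r]^-{\delta} & Q \times \bP(\vV) \ar[r] & \bP(\vV),
}
\end{equation*}
whose vertical arrows are finite.
The fibers of $\bH(Q) \to \bP(\vV)$ are hyperplane sections of $Q \subset \bP(V \oplus K)$, so none is empty and none is all of $Q$.
In particular $b(x,y)$ is a nonzero section on $Q \times Q'$, and $q(v)$ is a nonzero section on $\bH(Q)$.
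Both varieties are integral, so these sections are not zero divisors.

\subsection{The kernel $\cE$}
\label{step-kernel}

On $Q \times Q'$, the bundles $\cS_+ \boxtimes \cO_{Q'}$ and $\cO_Q \boxtimes \cS'_+$ are the images of $x$ and $y$ in $\sS_+ \otimes \cO$.
By~\eqref{eq:clifford}, every local section $s$ of $\sS_+ \otimes \cO$ satisfies
\begin{equation*}
b(x,y)\, s = x(ys) + y(xs).
\end{equation*}
This has two consequences. First, $b(x,y)$ annihilates the quotient by the sum of the two subbundles,
so there is a coherent sheaf $\cE$ on $\bH(Q,Q')$ with
\begin{equation}
\label{eq:kernel}
\eps_*\cE = (\sS_+ \otimes \cO) \big/ (\cS_+ \boxtimes \cO_{Q'} + \cO_Q \boxtimes \cS'_+).
\end{equation}
Second, if $s$ lies in both subbundles, then $xs = ys = 0$, so $b(x,y)s = 0$ and $s = 0$.
Dividing first by one subbundle or the other, we obtain exact sequences
\begin{align}
\label{eq:res-1}
0 \to \cO_Q \boxtimes \cS'_+ \to \cT_+ \boxtimes \cO_{Q'} \to \eps_*\cE \to 0, \\
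\label{eq:res-2}
0 \to \cS_+ \boxtimes \cO_{Q'} \to \cO_Q \boxtimes \cT'_+ \to \eps_*\cE \to 0.
\end{align}

The Fourier--Mukai functor with kernel $\cE$ is
\begin{equation*}
\Phi \colon \Db(Q') \to \Db(\bH(Q)), \qquad \Phi(\cG) = \tg_*(\cE \otimes \eps^*\pr_2^*\cG).
\end{equation*}
It commutes with twisting by $\cO(H')$. Like any Fourier--Mukai functor between smooth projective varieties,
it has a left adjoint $\Phi^*$ and a right adjoint $\Phi^!$ \cite[Proposition~5.9]{Huybrechts}.
By the projection formula,
\begin{equation}
\label{eq:delta-phi}
\delta_*\Phi(\cG) \cong (\id \times g)_*(\eps_*\cE \otimes \pr_2^*\cG).
\end{equation}
So \eqref{eq:res-1} gives an exact triangle
\begin{equation*}
\cO_Q \boxtimes g_*(\cS'_+ \otimes \cG) \to \cT_+ \boxtimes g_*\cG \to \delta_*\Phi(\cG),
\end{equation*}
and by~\eqref{eq:center} the image of $\Phi$ lies in $\Db(Q)^\hpd$.

\subsection{The Lefschetz centers}
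\label{step-center}

For $A \in \Db(Q)$ and $\cG \in \Db(Q')$, adjunction and~\eqref{eq:delta-phi} give
\begin{equation*}
\Hom(\pi^*A, \Phi(\cG)) \cong \Hom(A \boxtimes \cO_{Q'}, \eps_*\cE \otimes \pr_2^*\cG).
\end{equation*}
We compute the right side by the K\"unneth formula, using~\eqref{eq:res-1} for $A = \cT_+$ and~\eqref{eq:res-2} for $A = \cO_Q$.
By Lemma~\ref{lemma-spinor}, in both cases $A$ is exceptional and the first term of the sequence contributes nothing.
So the two surjections onto $\eps_*\cE$ induce isomorphisms
\begin{align}
\label{eq:hom-T}
\Hom(\cO_{Q'}, \cG) &\xrightarrow{\ \sim\ } \Hom(\pi^*\cT_+, \Phi(\cG)), \\
\label{eq:hom-O}
\Hom((\cT'_+)^\vee, \cG) &\xrightarrow{\ \sim\ } \Hom(\pi^*\cO_Q, \Phi(\cG)),
\end{align}
natural in $\cG$. Hence $\Phi^*\pi^*\cT_+ \cong \cO_{Q'}$ and $\Phi^*\pi^*\cO_Q \cong (\cT'_+)^\vee$.
By Lemma~\ref{lemma-spinor}\eqref{spinor-1}, $\cS^\hpd := (\cT'_+)^\vee$ is a spinor bundle on $Q'$.
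Thus Definition~\ref{definition-hpd}(\ref{hpd-center}) holds for the center $\langle \cS^\hpd, \cO_{Q'} \rangle$.

\subsection{The image of the structure sheaf}
\label{step-key}

Let $\eta$ be the image of $\id_{\cO_{Q'}}$ under~\eqref{eq:hom-T}. It is the composition
\begin{equation*}
\eta \colon \pi^*\cT_+ \to \tg_*\tg^*\pi^*\cT_+ \to \tg_*\cE = \Phi(\cO_{Q'})
\end{equation*}
of the adjunction unit and the surjection coming from~\eqref{eq:res-1}.

\begin{lemma}
\label{lemma-key}
If $\dim Q$ is even, then $\eta$ is surjective with kernel $\pi^*\cT_-(-H')$.
If $\dim Q$ is odd, then $\eta$ is an isomorphism.
In both cases, composition with $\eta$ gives an isomorphism
\begin{equation}
\label{eq:key}
\Hom^\bullet(\Phi(\cO_{Q'}), \cF) \xrightarrow{\ \sim\ } \Hom^\bullet(\pi^*\cT_+, \cF)
\qquad \text{for all } \cF \in \Db(Q)^\hpd.
\end{equation}
\end{lemma}

\begin{proof}
On $\bH(Q)$, the vector $v$ and all vectors of $K'$ are orthogonal to $x$.
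They therefore anticommute with $x$ and act on its cokernel $\pi^*\cT_+ \oplus \pi^*\cT_-$.
In these terms, \eqref{eq:kernel} reads
\begin{equation}
\label{eq:coker}
\cE = \coker\big( y \colon \tg^*\pi^*\cT_-(-H') \to \tg^*\pi^*\cT_+ \big).
\end{equation}

Suppose $\dim Q$ is even. Then $K' = 0$, $y = v$, and $\tg$ is the inclusion of the divisor $q(v) = 0$.
Since $v^2 = q(v)$ is not a zero divisor on $\bH(Q)$, the map $v \colon \pi^*\cT_-(-H') \to \pi^*\cT_+$ is injective.
Its cokernel is annihilated by $q(v)$, so equals $\tg_*\cE$ by~\eqref{eq:coker}. This proves the first claim.
For $\cF \in \Db(Q)^\hpd$, Lemma~\ref{lemma-spinor}\eqref{spinor-3} and the K\"unneth formula give
\begin{equation*}
\Hom^\bullet(\pi^*\cT_-(-H'), \cF) \cong \Hom^\bullet(\cT_- \boxtimes \cO(-H'), \delta_*\cF) = 0,
\end{equation*}
and~\eqref{eq:key} follows.

Suppose $\dim Q$ is odd, and choose $e \in K'$ with $q(e) = -1$.
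That $\eta$ is an isomorphism can be checked locally, so we trivialize $\cO(H')$.
Then $y = v + te$, and $\tg$ is the double cover $t^2 = q(v)$.
Put $\cM = \pi^*\cT_+$ and $\theta = ve \in \End(\cM)$. As $v$ and $e$ anticommute,
\begin{equation*}
\theta^2 = q(v), \qquad ye = \theta - t.
\end{equation*}
Since $e$ is invertible, we may replace $y$ by $ye$ in~\eqref{eq:coker}.
Using $t^2 - q(v) = (t - \theta)(t + \theta)$, we get
\begin{equation*}
\tg_*\cE = \cM[t] \big/ \big( (t^2 - q(v))\cM[t] + (t - \theta)\cM[t] \big) = \cM[t] \big/ (t - \theta)\cM[t].
\end{equation*}
The map $\eta$ is induced by the inclusion of the constants $\cM \subset \cM[t]$.
It is an isomorphism by division with remainder by $t - \theta$.
\end{proof}

\subsection{The equivalence $\Db(Q') \simeq \Db(Q)^\hpd$}
\label{step-equivalence}

The class $H'$ is ample on $\bP(\vV)$ and on~$Q'$. So for a bounded complex $C$ of coherent sheaves on either variety,
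\begin{equation}
\label{eq:serre}
\rH^\bullet(C(iH')) = 0 \text{ for all } i \in \bZ \quad \Longrightarrow \quad C = 0.
\end{equation}
Indeed, for $i \gg 0$ the cohomology sheaves of $C(iH')$ are globally generated and have no higher cohomology.

\smallskip
\noindent\emph{Full faithfulness.}
For $\cG \in \Db(Q')$, consider the composition
\begin{equation*}
\Hom(\cO_{Q'}, \cG) \xrightarrow{\ \Phi\ } \Hom(\Phi(\cO_{Q'}), \Phi(\cG))
\xrightarrow{\ - \circ \eta\ } \Hom(\pi^*\cT_+, \Phi(\cG)).
\end{equation*}
It is natural in $\cG$ and sends $\id_{\cO_{Q'}}$ to $\eta$, so by Yoneda's lemma it is the isomorphism~\eqref{eq:hom-T}.
The second arrow is bijective by~\eqref{eq:key}, hence so is the first.
Since $\Phi$ commutes with shifts and twists, it is bijective on $\Hom^\bullet(\cO_{Q'}(-iH'), \cG)$ for every $i$.
By adjunction, the cone $C$ of the unit $\cG \to \Phi^!\Phi(\cG)$ satisfies $\rH^\bullet(C(iH')) = 0$ for every $i$.
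Thus $C = 0$ by~\eqref{eq:serre}, and $\Phi$ is fully faithful.

\smallskip
\noindent\emph{Essential surjectivity.}
Let $\cF_0 \in \Db(Q)^\hpd$, and let $\cF$ be the cone of the counit $\Phi\Phi^!(\cF_0) \to \cF_0$.
Then $\cF \in \Db(Q)^\hpd$, and $\Phi^!(\cF) = 0$ by full faithfulness. We must show that $\cF = 0$.
As $(\cO_Q, \cT_+)$ is an exceptional pair, the K\"unneth formula gives a semiorthogonal decomposition
\begin{equation*}
\cQ_0 \boxtimes \Db(\bP(\vV)) = \big\langle \cO_Q \boxtimes \Db(\bP(\vV)), \ \cT_+ \boxtimes \Db(\bP(\vV)) \big\rangle .
\end{equation*}
So there are $M, N \in \Db(\bP(\vV))$ and an exact triangle
\begin{equation*}
\cT_+ \boxtimes M \to \delta_*\cF \to \cO_Q \boxtimes N .
\end{equation*}
Using this triangle, then~\eqref{eq:key}, and then $\Phi^!(\cF) = 0$, we find for every $i$ that
\begin{equation*}
\rH^\bullet(M(iH')) \cong \Hom^\bullet(\pi^*\cT_+, \cF(iH')) \cong \Hom^\bullet(\Phi(\cO_{Q'}(-iH')), \cF) = 0.
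\end{equation*}
Hence $M = 0$ by~\eqref{eq:serre}, and $\delta_*\cF \cong \cO_Q \boxtimes N$.
It follows that $Q \times \Supp(N) \subset \bH(Q)$.
But no fiber of $\bH(Q) \to \bP(\vV)$ is all of $Q$, so $N = 0$ and $\cF = 0$.

\smallskip
This verifies Definition~\ref{definition-hpd}(\ref{hpd-equivalence}).
Together with \S\ref{step-center}, it proves Theorem~\ref{main-theorem} with $Q^\hpd = Q'$. \qed

\begin{remark}
Since $\cT'_+ \cong \cS'_-(H')$, the sequence~\eqref{eq:res-2} is the description of the HPD kernel in \cite[Remark~3.2]{KP}.
The formula~\eqref{eq:kernel} also displays its symmetry: exchanging $K$ and $K'$ exchanges $Q$ and $Q'$ and leaves $\cE$ unchanged.
So the same sheaf exhibits $Q$ as the HP dual of $Q'$ with center $\langle \cS'_+, \cO_{Q'} \rangle$.
\end{remark}

\end{document}
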